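\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ja}{\mathfrak{j}}
\newcommand{\ar}{\mathfrak{a}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

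\begin{document}

\title{Mirrors and the discriminant of semisimple Hopf actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a finite set of mirrors to every action of a semisimple Hopf algebra on a Cohen--Macaulay Artin--Schelter regular algebra, and express the codimension one part of the trace functions in terms of them. The formula proves a conjecture of Li and Zhu: a quasi-reflection never has trivial homological determinant. For reflection Hopf algebras it gives Steinberg's factorization of the Jacobian and, when the homological determinant has order two, a noncommutative resolution of the discriminant. We also show that the Jacobian need not have any linear factor.
\end{abstract}

\maketitle

\section*{Introduction}

In codimension one, the invariant theory of a finite linear group is governed by its reflecting hyperplanes. They are the factors of the Jacobian \cite{St}, their orbits are the components of the discriminant, and they are the obstruction to Auslander's theorem. For a semisimple Hopf algebra $H$ acting on an Artin--Schelter (AS) regular algebra $A$ with regular invariants, Kirkman and Zhang \cite{KZ} constructed a Jacobian $\ja$, a reflection arrangement $\ar$ and a discriminant $\delta$. When $A^H$ is central, Zhu \cite{Z} identified the discriminant of the trace form with a power of $\ja$.

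The hyperplanes themselves have been missing. Kirkman and Zhang proved that $\ja$ is a product of linear forms when $H$ is the dual of a group algebra and $A$ is generated in degree one. They left the general case open, and proposed the linear divisors as provisional hyperplanes. Reflections have been missing too: as Kirkman observes in \cite{Ki}, a Hopf algebra has no evident set of elements whose traces should detect them. For groups, the quasi-reflections of quantum polynomial rings were classified in \cite{KKZ}, but much less is known for other regular algebras. Li and Zhu recently conjectured that a quasi-reflection always has nontrivial homological determinant, and verified this for Koszul algebras \cite[Conjecture 1.3 and Lemma 3.10]{LZ}. We supply both notions for all semisimple Hopf actions and relate them by an exact formula.

Our standing hypotheses are as follows. The field $\kk$ has characteristic zero. The algebra $A$ is noetherian, connected graded and AS regular of dimension $n\geq 1$. It is also \emph{Cohen--Macaulay}, that is,
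\[
\min\{i\mid \Ext^i_A(M,A)\neq0\}+\GKdim M=n
\]
for every nonzero finitely generated graded left or right module $M$. We do not assume that $A$ is PI, Koszul, Auslander regular or generated in degree one. The Hopf algebra $H$ is split semisimple, and it acts on $A$ homogeneously and inner faithfully. We write $B=A\#H$ and $R=A^H$, and $e\in H$ is the idempotent integral.

Let $C=\mathbb{C}\otimes K_0(H)$ be the character algebra, with the Hermitian form for which the simple modules are orthonormal. Put $\Pi=[H]/\dim H$ and $\ch_A(t)=\sum_i[A_i]t^i$. A critical $B$-module $S$ of GK-dimension $n-1$ has a vector $v_S\in C$ that records how often each simple $H$-module occurs in it asymptotically. Consider the modules $S$ for which $v_S$ is not a multiple of $\Pi$. A \emph{mirror} is an orbit of their equivalence classes under the Nakayama automorphism of $B$. For a linear group, the mirrors correspond to the orbits of reflecting hyperplanes.

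\begin{thm}[Proposition \ref{euler} and Theorem \ref{main}]\label{intro1}
There are finitely many mirrors. Each mirror $\M$ is a finite cycle $S_0,\dots,S_{m_\M-1}$ with $m_\M\geq2$, and carries a weight $\epsilon_\M>0$. Put $v_{\M,\zeta}=\sum_k\zeta^{-k}v_{S_k}$. Then
\[
\ch_A(t)/h_A(t)=\Pi+\gamma\,(1-t)+O((1-t)^2),
\]
where $\gamma\in C$ is given by
\[
\gamma x=\sum_{\M}\ \sum_{\zeta^{m_\M}=1,\ \zeta\neq1}\frac{\langle x,v_{\M,\zeta}\rangle}{m_\M\,\epsilon_\M\,(1-\zeta)}\,v_{\M,\zeta}\qquad(x\in C).
\]
\end{thm}

Since $1/(1-\zeta)$ has real part $1/2$, the contributions of different mirrors cannot cancel. Call an irreducible representation $\pi$ of $C$ a \emph{reflection} if $\pi(\ch_A(t))$ has a pole of order exactly $n-1$ at $t=1$. For a group algebra, these are the conjugacy classes of quasi-reflections.

\begin{thm}[Corollaries \ref{hdet} and \ref{LZconj}]\label{intro2}
Every reflection $\pi$ satisfies $\pi(\hdet)\neq\id$. In particular, the conjecture of Li and Zhu holds.
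\end{thm}

Now let $\kk$ be algebraically closed and let $H$ be a reflection Hopf algebra, which means that $R$ is AS regular. The next result is the analogue of the classical formulas $\ar=\prod\alpha_U$, $\ja=\prod\alpha_U^{m_U-1}$ and $\delta=\prod\alpha_U^{m_U}$.

\begin{thm}[Theorem \ref{steinberg}]\label{intro3}
The mirrors can be numbered, and integers $r_\M\geq1$ chosen, so that up to shifts and modules of GK-dimension at most $n-2$,
\begin{gather*}
[A/A\ar]=\sum_\M r_\M\,[S_0],\qquad [A/A\ja]=\sum_\M r_\M\big([S_0]+\dots+[S_{m_\M-2}]\big),\\
[A/A\delta]=\sum_\M r_\M\big([S_0]+\dots+[S_{m_\M-1}]\big).
\end{gather*}
Moreover, the order of $\hdet$ is the least common multiple of the $m_\M$.
\end{thm}

Modules cannot be replaced by linear forms here.

\begin{thm}[Theorem \ref{nolinear}]\label{intro4}
For every odd $p\geq3$ there is a reflection Hopf algebra acting on a skew polynomial ring, with central invariants, such that every homogeneous factor of $\ja$ has degree divisible by $p$.
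\end{thm}

Finally, we extend the McKay correspondence of Buchweitz, Faber and Ingalls \cite{BFI} from groups generated by reflections of order two to Hopf algebras.

\begin{thm}[Theorem \ref{mckay}]\label{intro5}
Let $H$ be a reflection Hopf algebra such that $\hdet$ has order two. Then $\End_{R/(\delta)}(A/\ja A)\cong(B/BeB)^{op}$, and this ring has global dimension at most $n$.
\end{thm}

We do not classify reflection Hopf algebras. We show that they are generated by reflections (Proposition \ref{generated}), but the converse is false (Example \ref{downup}).

The study of traces at $t=1$ comes from \cite{KKZ}, and its use in bounding the pertinency from \cite{LZ}. The cycles in Theorem \ref{intro1} are modelled on the ramification of tame orders, as in \cite{RV}. As no center is available, we obtain them from the signs of an Euler form.

Section \ref{s1} fixes notation. In section \ref{s2} we compute the Euler form and construct the mirrors. Theorems \ref{intro1} and \ref{intro2} are proved in section \ref{s3}, Theorems \ref{intro3} and \ref{intro4} in section \ref{s4}, and Theorem \ref{intro5} in section \ref{s5}.

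\section{Preliminaries}\label{s1}

Unless stated otherwise, a module is a finitely generated graded left module, and $\Hom$ and $\Ext$ include maps of all degrees. The algebra $B$ is noetherian of global dimension $n$, and $\Ext^i_B(X,Y)=\Ext^i_A(X,Y)^H$.

\subsection{Multiplicities and critical modules}

Every $A$-module $M$ has a finite free resolution, so its Hilbert series is $h_M=f_Mh_A$ with $f_M\in\mathbb{Z}[t^{\pm1}]$. Its GK-dimension is the order of the pole of $h_M$ at $t=1$ \cite[Corollary 2.2]{SZ}. Put $\rk M=f_M(1)$, and call $M$ \emph{torsion} if $\rk M=0$. For a function $f$ on $(0,1)$, write
\[
\lead f=\lim_{t\to1^-}\frac{f(t)}{(1-t)h_A(t)}.
\]
A graded vector space $E$ is \emph{small} if $\lead h_E=0$. Smallness is preserved by shifts, subquotients and extensions. A torsion module has \emph{multiplicity} $\mult M=\lead h_M=-f_M'(1)\in\mathbb{N}$, and it is small exactly when $\GKdim M\leq n-2$. For $B$-modules, these notions refer to the underlying $A$-module.

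By the Cohen--Macaulay property, every nonzero graded left ideal of $A$ has positive rank. For homogeneous $x\neq0$ it follows that $\rk Ax=1$, so the left annihilator of $x$ is zero. Thus $A$ is a domain. Let $Q$ be its graded quotient ring.

A torsion module $S$ over $A$ or $B$ is \emph{critical} if $\mult S>0$ and all its nonzero submodules have multiplicity $\mult S$. Two critical modules are \emph{equivalent}, written $S\sim S'$, if they have nonzero submodules that are isomorphic up to shift. A nonzero homogeneous map between critical modules is injective, so
\begin{equation}\label{schur}
\Hom(S,S')=0\quad\text{unless}\quad S\sim S'.
\end{equation}
Every torsion module $X$ has a finite filtration with small or critical factors. Indeed, in a nonzero torsion module without nonzero small submodules, a nonzero submodule of least multiplicity is critical. The number $[X:S]$ of factors equivalent to $S$ is well defined, by the Jordan--H\"older theorem in the quotient category by small modules.

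\subsection{Characters and the Nakayama automorphism}

The algebra $C$ has the conjugate-linear involution induced by $U\mapsto U^*$. Its Hermitian form, which we take to be linear in the first variable, satisfies $\langle xy,z\rangle=\langle y,x^*z\rangle=\langle x,zy^*\rangle$. Hence $C$ is semisimple. We write $1$ for the trivial module. The dimension is a character of $C$, with kernel $C_0=\Pi^\perp$, and $x\Pi=\Pi x=(\dim x)\Pi$.

For a $B$-module $X$, put $\ch_X(t)=\sum_i[X_i]t^i$. The indecomposable projective $B$-modules are the shifts of the modules $P_U=B\otimes_HU\cong A\otimes U$, with $U$ simple. A finite projective resolution of $X$ therefore gives
\[
\ch_X=\ch_A\cdot q_X,\qquad q_X\in K_0(H)[t^{\pm1}].
\]
Taking $X=\kk$ shows that $\ch_A$ is an invertible rational function. Each coordinate of $\ch_X$ is dominated by $h_X$ on $(0,1)$, so it has a pole of order at most $\GKdim X$ at $t=1$. The same resolution gives, for real $t$,
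\begin{equation}\label{chit}
\chi_t(X,Y):=\sum_i(-1)^ih_{\Ext^i_B(X,Y)}(t)=\langle\ch_Y(t),q_X(t^{-1})\rangle .
\end{equation}

By \cite[Theorem 4.1]{RRZ}, $B$ is a graded skew Calabi--Yau algebra of dimension $n$. Up to an inner automorphism, its Nakayama automorphism restricts on $H$ to a winding automorphism of $\hdet$. Serre duality \cite[Lemma 4.1]{Ke} then provides an integer $\ell$ and a functor $\nu$, the twist by the Nakayama automorphism or by its inverse, such that
\begin{equation}\label{serre}
\Ext^i_B(X,Y)\cong\Ext^{n-i}_B(Y,\nu X)^*(\ell)
\end{equation}
for $X$ finite-dimensional and $Y$ locally finite. On $C$, the functor $\nu$ acts as multiplication on one side by $\hdet$ or $\hdet^{-1}$. In particular, it is a unitary operator of finite order. The side and the sign will not matter.

\begin{lem}\label{functional}
For all $B$-modules $X$ and $Y$, we have $\chi_t(X,Y)=(-1)^nt^{-\ell}\chi_{1/t}(Y,\nu X)$ as rational functions.
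\end{lem}

\begin{proof}
By \eqref{chit}, both sides are $\mathbb{Q}(t)$-bilinear in $\ch_X(t^{-1})$ and $\ch_Y(t)$. By \eqref{serre}, they agree on simple modules, whose characters form a basis.
\end{proof}

\section{The Euler form in codimension one}\label{s2}

\subsection{Higher extensions are small}

\begin{lem}\label{tor}
Let $X$ be a torsion right $A$-module and $Y$ a left $A$-module. Then $\Tor_i^A(X,Y)$ is small for $i\geq2$.
\end{lem}

\begin{proof}
We use descending induction on $i$, the case $i>n$ being trivial. The space $\Tor_i^A(X,Y)$ is a subquotient of a finite sum of shifts of $X$. So we may assume that $X$ is critical.

For every torsion module $N$ we have $\Hom_A(N,Q/A)\cong\Ext^1_A(N,A)$. By the Cohen--Macaulay property, this space is nonzero for $N=X$ and zero for small $N$. Hence a shift of $X$ embeds in $Q/A$, and therefore in $x^{-1}A/A$ for some homogeneous $x\neq0$. The last module is torsion of projective dimension one. If $X'$ denotes the cokernel of the embedding, then $\Tor_i^A(X,Y)\cong\Tor^A_{i+1}(X',Y)$ up to shift, and this is small by induction.
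\end{proof}

\begin{lem}\label{ext}
Let $X$ and $Y$ be $A$-modules, with $Y$ torsion. Then $\Ext^i_A(X,Y)$ is small if $X$ is torsion and $i\geq2$, or if $X$ is torsion-free and $i\geq1$.
\end{lem}

\begin{proof}
A torsion-free module embeds in a free module with torsion cokernel, so it suffices to treat torsion $X$. The claim is clear for small $Y$, so we may assume that $Y$ is critical. After passing to a submodule with maximal annihilator, we may also assume that all nonzero submodules of $Y$ have the same annihilator $P$. This ideal is prime.

Let $0\neq Y'\subseteq Y$ be a submodule, and put $I_0=A$. As long as $I_{k-1}\neq P$, choose a homogeneous $y_k\in Y'$ with $I_{k-1}y_k\neq0$, and put $I_k=I_{k-1}\cap\ann(y_k)$. Since $I_{k-1}/I_k\cong I_{k-1}y_k$, we have $\mult A/I_k=k\mult Y$. Hence the embedding
\begin{equation}\label{embed}
A/I_k\longrightarrow\bigoplus_{j=1}^kY'(\deg y_j)
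\end{equation}
has small cokernel.

\emph{Case 1: $P\neq0$.} Then $\bar A=A/P$ is torsion, so the process stops with $I_k=P$. By \eqref{embed} with $Y'=Y$, we may replace $Y$ by $\bar A$. Let $\bar Q$ be the simple artinian quotient ring of $\bar A$. A left or right $\bar A$-module is small if and only if its localization to $\bar Q$ vanishes. A finite free resolution of $X$ gives
\[
\Ext^i_A(X,\bar A)\otimes_{\bar A}\bar Q\cong\Hom_{\bar Q}\big(\bar Q\otimes_{\bar A}\Tor_i^A(\bar A,X),\bar Q\big).
\]
For $i\geq2$ the right side is zero by Lemma \ref{tor}. So $\Ext^i_A(X,\bar A)$ is small.

\emph{Case 2: $P=0$.} Now the process never stops. We show that $\Ext^i_A(X,Y)$ is small for all $i\geq0$ and all torsion $X$. Since $Y$ has no nonzero small submodule, \eqref{embed} embeds a sum of $k$ shifts of $\Hom_A(Y',Y)$ in $\Hom_A(A/I_k,Y)\subseteq Y$. As $k$ is arbitrary, $\Hom_A(Y',Y)$ is small. A critical module with a nonzero map to $Y$ is a shift of some $Y'$. So filtering $X$ settles the case $i=0$.

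For $X=A/Ax$ with $x\neq0$ homogeneous, the exact sequence
\[
0\to\Hom_A(X,Y)\to Y\to Y(\deg x)\to\Ext^1_A(X,Y)\to0
\]
shows that $\Ext^1_A(X,Y)$ is small too, and the higher groups vanish. An arbitrary torsion module is a quotient of a finite sum of shifts of such modules, with torsion kernel. Induction on $i$ finishes the proof.
\end{proof}

\subsection{Mirrors}

For $B$-modules $X$ and $Y$, with $Y$ torsion, define
\[
v_Y=\lead\ch_Y\in C,\qquad \chi(X,Y)=\lead\chi_t(X,Y)=\langle v_Y,q_X(1)\rangle .
\]
The vector $v_Y$ has nonnegative coordinates, and $\dim v_Y=\mult Y$. Both $v$ and $\chi$ are additive on exact sequences and are unchanged by shifts. The function $(1-t)h_A(t)$ has a pole of order $n-1$ at $t=1$, so Lemma \ref{functional} gives
\begin{equation}\label{skew}
\chi(X,Y)=-\chi(Y,\nu X)\qquad\text{for torsion } X \text{ and } Y.
\end{equation}
In particular, on torsion modules $\chi$ vanishes when either argument is small. On critical modules it depends only on the equivalence classes.

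\begin{prop}\label{euler}
Let $S$ be a critical $B$-module and put $\epsilon_S=\chi(S,S)$.
\begin{enumerate}
\item We have $\epsilon_S\geq0$, and for every torsion $B$-module $X$,
\begin{equation}\label{difference}
\chi(X,S)=\epsilon_S\big([X:S]-[X:\nu^{-1}S]\big).
\end{equation}
\item If $\epsilon_S>0$, the $\nu$-orbit of the class of $S$ is finite. Its length is at least two and divides the order of $\hdet$.
\item There are only finitely many orbits with $\epsilon_S>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S'$ be critical. If $S'\not\sim S$, then $\Hom_B(S',S)=0$ by \eqref{schur}, and $\Ext^i_B(S',S)$ is small for $i\geq2$ by Lemma \ref{ext}. Only $\Ext^1$ contributes, so
\[
\chi(S',S)\leq0\quad\text{if }S'\not\sim S.
\]
Combining this with \eqref{skew} gives
\[
\chi(S',S)=-\chi(S,\nu S')\geq0\quad\text{if }\nu S'\not\sim S.
\]
So $\chi(S',S)=0$ when neither $S'$ nor $\nu S'$ is equivalent to $S$. If $\nu S'\sim S$, then $\chi(S',S)=-\epsilon_S$ by \eqref{skew}. Taking $S'=S$, we find that $\epsilon_S=0$ if $\nu S\sim S$, and that $\epsilon_S\geq0$ otherwise. This proves \eqref{difference} for critical $X$, and additivity gives the general case.

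(2) Let $k$ be the order of $\hdet$. Then $v_{\nu^kS}=v_S$, so $\chi(S,\nu^kS)=\epsilon_S>0$. By (1), $\nu^kS\sim S$ and $\nu S\not\sim S$.

(3) For modules $S_1,\dots,S_r$ from distinct such orbits, the matrix $\big(\langle v_{S_j},q_{S_i}(1)\rangle\big)$ is diagonal and invertible. Hence $r\leq\dim_{\mathbb{C}}C$.
\end{proof}

\begin{defn}
A \emph{mirror} $\M$ is the $\nu$-orbit of the class of a critical $B$-module $S$ with $\epsilon_S>0$. Its \emph{order} $m_\M$ is the length of the orbit, and its \emph{weight} is $\epsilon_\M=\epsilon_S$. We list its members as $S_k=\nu^kS_0$ with $k\in\mathbb{Z}/m_\M$, and write $v_k=v_{S_k}$.
\end{defn}

Corollary \ref{equi} shows that this agrees with the definition in the introduction.

\subsection{Primeness}

We need to know that $B$ is prime. For PI algebras this is \cite[Theorem 1.4]{LZ}; in our setting it follows from Proposition \ref{euler}.

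\begin{lem}\label{prime}
The algebra $B$ is prime.
\end{lem}

\begin{proof}
The smash product of a noetherian domain with a semisimple Hopf algebra is semiprime \cite[Theorem 0.5]{SV}. Let $J_1,\dots,J_s$ be the minimal primes of $B$, which are graded. Put $K_i=\ann J_i$ and $K=\bigoplus_iK_i$. The ideal $K$ contains a regular element, so $N=B/K$ is torsion. Each $B/K_i$ embeds in a free module, by right multiplication with generators of $J_i$. So it is torsion-free.

Suppose that $N$ has a critical subquotient $S$. Then $KS=0$, so $\Hom_B(B/K_i,S)=S$. Lemma \ref{ext} gives $\chi(B/K_i,S)=\mult S=\chi(B,S)$. Hence $\chi(K_i,S)=0$ for all $i$, and $\chi(N,S)=\mult S>0$. Since $K$ is stable under all automorphisms, the same holds for every $\nu^jS$. By \eqref{difference}, $S$ then belongs to a mirror, and the sum of the numbers $\chi(N,\nu^jS)$ over that mirror is zero. This is a contradiction, so $N$ is small.

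It follows that $\Ext^1_B(N,B)=0$ and $\Hom_B(N,B/K_i)=0$, whence $\Ext^1_B(N,K)=0$. So $N$ is a summand of $B$, and $N=0$. Thus $B$ is the product of the graded rings $K_i$.

Each simple $H$-module $U$ belongs to one factor of this product. The module $P_U$ belongs to the same factor, and therefore so does every summand of $A_j\otimes U$. By inner faithfulness, every simple $H$-module occurs in a tensor product of components of $A$ \cite[Lemma 4.5]{LZ}. Hence all of them belong to the same factor as the trivial module, and $s=1$.
\end{proof}

\begin{cor}\label{equi}
The elements $q_X(1)$, with $X$ torsion, span $C_0$. There is an element $\gamma\in C_0$ such that
\[
\ch_A(t)/h_A(t)=\Pi+\gamma\,(1-t)+O((1-t)^2).
\]
For torsion $X$,
\begin{equation}\label{vX}
v_X=(\mult X)\,\Pi+\gamma\, q_X(1).
\end{equation}
A critical module $S$ belongs to a mirror if and only if $v_S\neq(\mult S)\,\Pi$.
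\end{cor}

\begin{proof}
Let $L$ be a nonzero graded left ideal of $B$ of least rank. Let $X$ be a nonzero $B$-module without nonzero torsion $B$-submodules. Proper factor rings of the prime ring $B$ are torsion, so $X$ is faithful. Hence there is a nonzero homogeneous map $L\to X$. Its kernel has smaller rank than $L$, and is therefore zero. By induction on the rank, $C$ is spanned by $q_L(1)$ and the elements $q_X(1)$ with $X$ torsion. The latter lie in $C_0$, because $\dim q_X(1)=\rk X$. So they span $C_0$.

Let $\Pi'$ be the value of $\ch_A/h_A$ at $t=1$. Then $\Pi'q_X(1)=0$ for torsion $X$, so $\Pi'C_0=0$. As $1-\Pi\in C_0$ and $\dim\Pi'=1$, we get $\Pi'=\Pi'\Pi=\Pi$. The next coefficient $\gamma$ lies in $C_0$, since $\dim\ch_A=h_A$. Expanding $\ch_X=\ch_Aq_X$ at $t=1$ gives \eqref{vX}. Finally, by \eqref{difference}, $\epsilon_S=0$ if and only if $v_S$ is orthogonal to $C_0$.
\end{proof}

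\section{Reflections of a Hopf action}\label{s3}

For a mirror $\M$ and an $m_\M$-th root of unity $\zeta$, put $v_{\M,\zeta}=\sum_k\zeta^{-k}v_k$. Since $\nu v_k=v_{k+1}$, we have
\begin{equation}\label{eigen}
\nu\, v_{\M,\zeta}=\zeta\, v_{\M,\zeta}.
\end{equation}

\begin{thm}\label{main}
For all $x\in C$,
\begin{equation}\label{formula}
\gamma x=\sum_{\M}\ \sum_{\zeta^{m_\M}=1,\ \zeta\neq1}\frac{\langle x,v_{\M,\zeta}\rangle}{m_\M\,\epsilon_\M\,(1-\zeta)}\,v_{\M,\zeta}.
\end{equation}
Left multiplication by $\gamma+\gamma^*$ is positive semidefinite and has the same kernel as left multiplication by $\gamma$. No nonzero element of $\gamma C$ is fixed by $\nu$.
\end{thm}

\begin{proof}
Both sides of \eqref{formula} vanish at $x=\Pi$. So by Corollary \ref{equi} we may take $x=q_X(1)$ with $X$ torsion. By \eqref{vX},
\[
\gamma x=\sum_S[X:S]\big(v_S-(\mult S)\Pi\big),
\]
and only members of mirrors contribute to this sum.

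Fix a mirror $\M$ of order $m$ and weight $\epsilon$, and put $c_k=[X:S_k]$. By \eqref{difference}, $\sum_kv_k$ is orthogonal to $C_0$, so
\begin{equation}\label{sum}
\sum_kv_k=m(\mult S_0)\,\Pi .
\end{equation}
Fourier inversion now gives $v_k-(\mult S_k)\Pi=\frac1m\sum_{\zeta\neq1}\zeta^kv_{\M,\zeta}$. The contribution of $\M$ to $\gamma x$ is therefore
\[
\frac1m\sum_{\zeta\neq1}\Big(\sum_kc_k\zeta^k\Big)v_{\M,\zeta}.
\]
On the other hand, \eqref{difference} gives
\[
\langle x,v_{\M,\zeta}\rangle=\sum_k\zeta^k\chi(X,S_k)=\epsilon\sum_k\zeta^k(c_k-c_{k-1})=\epsilon(1-\zeta)\sum_kc_k\zeta^k .
\]
This proves \eqref{formula}.

Since $(1-\zeta)^{-1}+(1-\bar\zeta)^{-1}=1$, we obtain
\[
\langle(\gamma+\gamma^*)x,x\rangle=\sum_\M\sum_{\zeta\neq1}\frac{|\langle x,v_{\M,\zeta}\rangle|^2}{m_\M\,\epsilon_\M}.
\]
This is nonnegative, and by \eqref{formula} it vanishes exactly when $\gamma x=0$. The last assertion follows from \eqref{eigen} and \eqref{formula}.
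\end{proof}

If $\pi\neq\dim$ is an irreducible representation of $C$, then $\pi(\Pi)=0$. So $\pi(\ch_A(t))$ has a pole of order at most $n-1$ at $t=1$.

\begin{defn}
An irreducible representation $\pi$ of $C$ is a \emph{reflection} if $\pi(\ch_A(t))$ has a pole of order exactly $n-1$ at $t=1$. Equivalently, $\pi(\gamma)\neq0$.
\end{defn}

\begin{cor}\label{hdet}
Every reflection $\pi$ satisfies $\pi(\hdet)\neq\id$.
\end{cor}

\begin{proof}
Let $z\in C$ be the central idempotent of $\pi$. If $\pi(\hdet)=\id$, then $\nu$ fixes $Cz$ pointwise. In particular it fixes the nonzero element $\gamma z$ of $\gamma C$, contrary to Theorem \ref{main}.
\end{proof}

The next statement is \cite[Conjecture 1.3]{LZ}. No splitting hypothesis on $\kk$ is needed.

\begin{cor}\label{LZconj}
Let $g\neq1$ be a graded automorphism of $A$ of finite order with $\hdet g=1$. Then $\Tr_A(g,t)$ has a pole of order at most $n-2$ at $t=1$.
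\end{cor}

\begin{proof}
A finite extension of $\kk$ preserves our hypotheses on $A$, the trace and the homological determinant. So we may assume that $H=\kk\langle g\rangle$ is split. Embed the cyclotomic field generated by the eigenvalues of $g$ in $\mathbb{C}$. Evaluation at $g$ is then a representation $\pi\neq\dim$ of $C$, with $\pi(\ch_A)=\Tr_A(g,t)$. By Corollary \ref{hdet}, it is not a reflection.
\end{proof}

Reflections also play their classical role in Auslander's theorem. For groups, the following is \cite[Corollary 3.9]{LZ}.

\begin{cor}
Suppose that $n\geq2$ and that there are no reflections. Then the Auslander map $B\to\End_R(A)$ is bijective.
\end{cor}

\begin{proof}
Here $\gamma=0$. So by \eqref{vX}, every critical $B$-module $S$ has $\langle v_S,1\rangle>0$, and thus $eS\neq0$. The torsion module $B/BeB$ is killed by $e$, so it is small. By \cite[Theorem 0.3]{BHZ}, the condition $\GKdim B/BeB\leq n-2$ is equivalent to the bijectivity of the Auslander map.
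\end{proof}

\section{The Jacobian of a reflection Hopf algebra}\label{s4}

From now on $\kk$ is algebraically closed. Outside Example \ref{downup}, we also assume that $R$ is AS regular. Then $R$ has dimension $n$, and $A$ is a finitely generated graded free $R$-module on both sides \cite[Lemmas 1.10 and 1.11]{KKZ}. Let $p_A=h_A/h_R\in\mathbb{N}[t]$. By Corollary \ref{equi}, $p_A(1)=\dim H$. For a character $\xi$ of $H$, let $A^\xi$ be the space of semi-invariants of weight $\xi$.

\begin{thm}\label{KZthm}\cite[Corollary 2.5 and Theorem 3.8]{KZ}
There are nonzero homogeneous elements $\ja$ and $\ar$ with $A^{\hdet^{-1}}=R\ja=\ja R$ and $A^{\hdet}=R\ar=\ar R$. The element $\ar$ divides $\ja$, and $\deg\ja=\deg p_A$. The discriminant $\delta=\ar\ja\in R$ equals $\ja\ar$ up to a nonzero scalar.
\end{thm}

\subsection{Generation by reflections}

We say that $H$ is \emph{generated by reflections} if the trivial module is the only simple module $U$ with $\pi(U)=(\dim U)\id$ for every reflection $\pi$. For a group, this says that the quasi-reflections generate it.

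\begin{prop}\label{generated}
If a simple module $U$ satisfies $\gamma U=(\dim U)\gamma$, then $U$ is trivial. In particular, $H$ is generated by reflections.
\end{prop}

\begin{proof}
We have $\langle\gamma,U^*\rangle=\langle\gamma U,1\rangle=(\dim U)\langle\gamma,1\rangle$. Put $M=\Hom_H(U^*,A)$. By Corollary \ref{equi},
\[
h_M/h_R=\dim U+O((1-t)^2).
\]
Since $M$ is a free $R$-module, the left side is a polynomial with nonnegative coefficients. Its derivative vanishes at $t=1$, so it is constant. Therefore $U^*$ occurs in $A_0=\kk$.
\end{proof}

\subsection{Steinberg's factorization}

\begin{lem}\label{sign}
In $C$, we have $\nu[\kk\ja]=1$ and $\nu1=[\kk\ar]$.
\end{lem}

\begin{proof}
The module $D=\nu^{-1}1$ is either $\kk\ja$ or $\kk\ar$. Apply Lemma \ref{functional} to the pairs $(P_D,P_1)$ and $(B,B)$. This gives
\[
h_{A^D}(t)=(-1)^nt^{-\ell}h_R(t^{-1}),\qquad h_A(t)=(-1)^nt^{-\ell}h_A(t^{-1}).
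\]
Hence $h_{A^D}(t)=h_A(t)/p_A(t^{-1})$, and $A^D$ begins in degree $\deg p_A=\deg\ja$. If $D=\kk\ar$, then $\deg\ar=\deg\ja$, and so $\kk\ar=\kk\ja$. Thus $D=\kk\ja$ in either case. The second equality follows because the classes of $\kk\ar$ and $\kk\ja$ are inverse to each other.
\end{proof}

\begin{lem}\label{unique}
Each mirror has exactly one member $S_k$ with $\langle v_k,1\rangle\neq0$.
\end{lem}

\begin{proof}
By \eqref{sum} there is at least one such member, say $S_0$. Put $Z=Be\otimes_ReS_0$. The module $Be\cong A$ is free over $R$, and $eS_0$ has a finite free resolution. So $Z$ has a finite resolution by sums of shifts of $P_1$. Moreover, $Z$ is torsion, because $h_Z=p_Ah_{eS_0}$. It follows that $q_Z(1)=0$.

By \eqref{difference}, the number $c=[Z:S_k]$ does not depend on $k$. The multiplication map $Z\to S_0$ is nonzero, so $c\geq1$. Since $eZ\cong eS_0$, we get
\[
c\sum_k\langle v_k,1\rangle\leq\langle v_Z,1\rangle=\langle v_0,1\rangle .
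\]
Hence $\langle v_k,1\rangle=0$ for $k\neq0$.
\end{proof}

We number every mirror so that this member is $S_0$, and put $r_\M=\langle v_0,1\rangle/\epsilon_\M$.

\begin{thm}\label{steinberg}
Each $r_\M$ is a positive integer. All critical factors of $A/A\ar$, $A/A\ja$ and $A/A\delta$ belong to mirrors. For $0\leq k<m_\M$,
\[
[A/A\ar:S_k]=\begin{cases}r_\M,&k=0,\\0,&k>0,\end{cases}\qquad
[A/A\ja:S_k]=\begin{cases}r_\M,&k<m_\M-1,\\0,&k=m_\M-1,\end{cases}
\]
and $[A/A\delta:S_k]=r_\M$. Consequently, with $d_\M=r_\M\mult S_0$,
\[
\deg\ar=\sum_\M d_\M,\qquad\deg\ja=\sum_\M(m_\M-1)d_\M,\qquad\deg\delta=\sum_\M m_\M d_\M .
\]
The order of $\hdet$ is the least common multiple of the $m_\M$.
\end{thm}

\begin{proof}
A critical module that belongs to no mirror contains every simple $H$-module, by Corollary \ref{equi}. By Theorem \ref{KZthm}, $A/A\ja$ contains no copy of $\kk\ja$, and $A/A\ar$ contains no copy of $\kk\ar$. Likewise $A\ja/A\delta$ contains no nonzero invariant, since $(A\ja)^H=R\ar\ja$. So all their critical factors belong to mirrors.

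Fix a mirror of order $m$, and write $r=r_\M$. Let $X=A/A\ja$ and $c_k=[X:S_k]$. By Lemma \ref{sign}, $q_X(1)=1-\nu^{-1}1$. So \eqref{difference} reads
\[
\epsilon_\M(c_k-c_{k-1})=\langle v_k,1\rangle-\langle v_{k+1},1\rangle .
\]
The module $S_{m-1}=\nu^{-1}S_0$ contains $\kk\ja$, so $c_{m-1}=0$. By Lemma \ref{unique}, $c_0=\dots=c_{m-2}=r$. In particular, $r$ is a positive integer.

Next let $X=A/A\ar$ and $c_k=[X:S_k]$. Now $q_X(1)=1-\nu1$, so
\[
\epsilon_\M(c_k-c_{k-1})=\langle v_k,1\rangle-\langle v_{k-1},1\rangle .
\]
The module $S_1$ contains $\kk\ar$, so $c_1=0$. Hence $c_0=r$, and the other $c_k$ vanish.

For $X=A/A\delta$ we have $q_X(1)=0$, so $[X:S_k]$ does not depend on $k$. As $A\ja/A\delta$ has no invariants, $[X:S_0]=[A/A\ja:S_0]=r$. The degree formulas follow from the equality $\mult A/Af=\deg f$.

Let $j$ be the least common multiple of the $m_\M$. It divides the order of $\hdet$, by Proposition \ref{euler}. By \eqref{eigen}, the element $1-\nu^j1$ is orthogonal to all the $v_{\M,\zeta}$. So $\gamma(1-\nu^j1)=0$ by \eqref{formula}. Proposition \ref{generated} gives $\nu^j1=1$, that is, $\hdet^j$ is trivial.
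\end{proof}

For a complex reflection group, $S_0$ is the coordinate ring of an orbit of reflecting hyperplanes and $r_\M=1$. The number $d_\M$ is the size of the orbit, and $m_\M$ is the order of the pointwise stabilizer of a hyperplane in it.

\subsection{Two counterexamples}

The first uses a Drinfeld twist of a symmetric group. Twists of reflection groups appear in \cite{BBJM}.

\begin{thm}\label{nolinear}
Let $p\geq3$ be odd. There is a reflection Hopf algebra $H$ acting on a skew polynomial ring $A$ in $p^2$ variables of degree one, with $A^H$ central, such that every homogeneous factor of $\ja$ has degree divisible by $p$.
\end{thm}

\begin{proof}
Let $T=(\mathbb{Z}/p)^2$ and $\mathcal{O}=\kk[x_a\mid a\in T]$. Let $W$ be the symmetric group of the set $T$, which contains $T$ as the group of translations. Choose $\mathsf{x},\mathsf{y}\in GL_p(\kk)$ of order $p$ with $\mathsf{y}\mathsf{x}=\omega\mathsf{x}\mathsf{y}$, where $\omega$ is a primitive $p$-th root of unity. Identify the character group $\hat T$ with $(\mathbb{Z}/p)^2$, and put $u_{(i,j)}=\mathsf{x}^i\mathsf{y}^j$. Then $u_\alpha u_\beta=\psi(\alpha,\beta)u_{\alpha+\beta}$ for a bicharacter $\psi$.

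Let $A$ be the vector space $\mathcal{O}$, with the product $f*g=\psi(\alpha,\beta)fg$ for $T$-eigenvectors $f$ and $g$ of weights $\alpha$ and $\beta$. This is a skew polynomial ring in an eigenbasis of $\mathcal{O}_1$. Let $e_\alpha\in\kk T$ be the primitive idempotents, and put $J=\sum\psi(\alpha,\beta)^{-1}e_\alpha\otimes e_\beta$. Let $H$ be the algebra $\kk W$ with the coproduct $J\Delta(-)J^{-1}$. The permutation action makes $A$ a faithful $H$-module algebra. Its invariant ring is the polynomial ring $\mathcal{O}^W$, which is central in $A$.

Since $\deg\ja=\deg p_A>0$, the character $\hdet^{-1}$ is nontrivial, so it is the sign character. Thus $\ja$ is the Vandermonde product of the forms $x_a-x_b$. It is $T$-invariant, because $T$ has odd order.

Writing $f_\alpha$ for the component of weight $\alpha$ of $f$, define an algebra homomorphism
\[
\phi:A\longrightarrow M_p(\mathcal{O}),\qquad \phi(f)=\sum_\alpha f_\alpha u_\alpha .
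\]
Applying an element of $T$ to the entries of $\phi(f)$ has the same effect as conjugating by some $u_\beta$. Hence $\det\phi(f)$ is $T$-invariant.

Let $f$ be a homogeneous factor of $\ja$. Then $\det\phi(f)$ has degree $p\deg f$ and divides $\det\phi(\ja)=\ja^p$ in $\mathcal{O}$. So it is a scalar multiple of a product of forms $x_a-x_b$, with exponents that are constant on the $T$-orbits of pairs $\{a,b\}$. The group $T$ has odd order, so it acts freely on these pairs. Therefore $p^2$ divides $p\deg f$.
\end{proof}

In this example the sets of left and right linear divisors of $\ja$, introduced in \cite{KZ}, are empty. The second example shows that the converse of Proposition \ref{generated} fails.

\begin{ex}\label{downup}
Let $A=\kk\langle u,d\rangle/(u^2d-du^2,\ ud^2-d^2u)$. This down-up algebra satisfies our hypotheses with $n=3$ \cite{KMP}, and it has the basis $\{u^i(du)^jd^k\}$. Grade it by the dihedral group $G$ of order $8$, giving $u$ the degree of a rotation $\rho$ of order four and $d$ the degree of a reflection $s$; compare \cite[Example 2.1]{CKZ}. For $H=(\kk G)^*$ we have $C=\mathbb{C}G$ and
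\[
\ch_A(t)=(1-\rho t)^{-1}(1-s\rho t^2)^{-1}(1-st)^{-1}.
\]
Let $\pi$ be the two-dimensional irreducible representation of $G$. The matrix $\pi(1-\rho)$ is invertible, and the fixed lines of $\pi(s\rho)$ and $\pi(s)$ are not perpendicular. So $\pi(\ch_A)$ has a pole of order two at $t=1$, and $\pi$ is a reflection. As $\pi$ is faithful on $G$, the Hopf algebra $H$ is generated by reflections.

If $R$ were regular, each $G$-component of $A$ would be a free $R$-module of rank one. The component of degree $\rho s$ begins with $ud$ and also contains $du^3$. But $R_2=\kk d^2$, and $du^3\notin\kk\,ud^3$. So $R$ is not regular.
\end{ex}

\section{The discriminant of a reflection Hopf algebra}\label{s5}

We keep the hypotheses of section \ref{s4}, and assume that $\hdet$ has order two. Then we may take $\ar=\ja$, and $\delta=\ja^2$ is a normal element of $R$. The left $R$-module $A/\ja A$ has projective dimension one and is killed by $\delta$. The following theorem is \cite[Theorem D]{BFI} when $A$ is commutative and $H$ is a group algebra.

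\begin{thm}\label{mckay}
There is an isomorphism of graded algebras
\[
(B/BeB)^{op}\cong\End_{R/(\delta)}(A/\ja A),
\]
and these algebras have global dimension at most $n$. Up to shift and isomorphism, the indecomposable graded summands of $A/\ja A$ correspond bijectively to the nontrivial simple $H$-modules.
\end{thm}

\begin{proof}
Let $e'\in H$ be the central idempotent of the module $D=\kk\ja$. The Nakayama automorphism interchanges $e$ and $e'$, so we may work with $\bar B=B/Be'B\cong B/BeB$. We have $eB=eA$, $e\ja=\ja e'$, $eBe'=R\ja e'$ and $e'Be=\ja Re$. These identities give
\[
e\bar B\cong A/\ja A,\qquad e\bar Be\cong R/(\delta).
\]

\emph{Step 1: the ideal $Be'B$ is a sum of shifts of $P_D$.} The module $Be\otimes_ReB$ is a sum of $p_A(1)=\dim H$ shifts of $P_1$. It maps onto $BeB$, which has rank $\dim H$ by Lemma \ref{prime}. So this map is an isomorphism, and we apply $\nu$.

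Since $\bar B\otimes_BP_D=0$, it follows that $\Tor^B_i(\bar B,\bar B)=0$ for $i>0$. Hence $\Ext_{\bar B}$ and $\Ext_B$ agree on $\bar B$-modules, and $\bar B$ has global dimension at most $n$.

\emph{Step 2: if $eY=0$, then $\Ext^i_B(Y,P_D)=0$ for all $i$.} Put $I=\Hom_R(eB,R)$. As $eB$ is free over $R$, we have
\[
\Ext^i_B(Y,I)\cong\Ext^i_R(eY,R)
\]
for every $B$-module $Y$. For simple $Y$, this space vanishes unless $Y$ is trivial and $i=n$, and in that case it is one-dimensional. By \eqref{serre}, the minimal projective resolution of $I$ consists of a single shift of $P_{\nu1}=P_D$. So $I$ is a shift of $P_D$, and the claim follows.

\emph{Step 3: if $eY=e'Y=0$, then $\Ext^i_B(Y,\bar B)=0$ for $i=0,1$.} The module $Y$ is torsion by Lemma \ref{prime}. Every mirror has order two, with $eS_0\neq0$ and $e'S_1\neq0$. Every other critical module contains invariants. So $Y$ has no critical factor, and it is small. The Cohen--Macaulay property gives $\Ext^i_B(Y,B)=0$ for $i=0,1$. By Steps 1 and 2, $\Ext^i_B(Y,Be'B)=0$ for all $i$. The long exact sequence now proves the claim.

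\emph{Step 4.} Right multiplication defines a homomorphism of left $\bar B$-modules
\[
\eta:\bar B\longrightarrow E=\Hom_{e\bar Be}(e\bar B,e\bar B),
\]
which becomes bijective after multiplication by $e$. So its kernel and cokernel are killed by both $e$ and $e'$. By Step 3 the kernel is zero, and every finitely generated graded submodule of the cokernel lifts to a submodule of $E$. By adjunction, $E$ has no nonzero submodule killed by $e$. Hence $\eta$ is bijective, and it gives the required isomorphism.

The indecomposable summands of $A/\ja A$ now correspond to the simple modules of $(B/BeB)_0=H/He$.
\end{proof}

\begin{thebibliography}{BBJM}

\bibitem[BHZ]{BHZ} Y.-H. Bao, J.-W. He and J. J. Zhang, \emph{Pertinency of Hopf actions and quotient categories of Cohen--Macaulay algebras}, J. Noncommut. Geom. 13 (2019).

\bibitem[BBJM]{BBJM} Y. Bazlov, A. Berenstein, E. Jones-Healey and A. McGaw, \emph{Twists of rational Cherednik algebras}, Q. J. Math. 74 (2023).

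\bibitem[BFI]{BFI} R.-O. Buchweitz, E. Faber and C. Ingalls, \emph{A McKay correspondence for reflection groups}, Duke Math. J. 169 (2020).

\bibitem[CKZ]{CKZ} J. Chen, E. Kirkman and J. J. Zhang, \emph{Rigidity of down-up algebras with respect to finite group coactions}, J. Pure Appl. Algebra 221 (2017).

\bibitem[Ke]{Ke} B. Keller, \emph{Calabi--Yau triangulated categories}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008.

\bibitem[Ki]{Ki} E. Kirkman, \emph{Invariant theory of Artin--Schelter regular algebras: a survey}, Contemp. Math. 667 (2016).

\bibitem[KKZ]{KKZ} E. Kirkman, J. Kuzmanovich and J. J. Zhang, \emph{Rigidity of graded regular algebras}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[KMP]{KMP} E. Kirkman, I. Musson and D. Passman, \emph{Noetherian down-up algebras}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[KZ]{KZ} E. Kirkman and J. J. Zhang, \emph{The Jacobian, reflection arrangement and discriminant for reflection Hopf algebras}, Int. Math. Res. Not. (2021); arXiv:1902.00421.

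\bibitem[LZ]{LZ} H. Li and R. Zhu, \emph{Pertinency, prime smash products, and Auslander isomorphisms for graded algebras}, arXiv:2612.03241.

\bibitem[RV]{RV} I. Reiten and M. Van den Bergh, \emph{Two-dimensional tame and maximal orders of finite representation type}, Mem. Amer. Math. Soc. 80 (1989).

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, \emph{Skew Calabi--Yau algebras and homological identities}, Adv. Math. 264 (2014).

\bibitem[SV]{SV} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra 305 (2006).

\bibitem[St]{St} R. Steinberg, \emph{Invariants of finite reflection groups}, Canad. J. Math. 12 (1960).

\bibitem[SZ]{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded noetherian rings}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[Z]{Z} R. Zhu, \emph{A note on the discriminant of reflection Hopf algebras}, arXiv preprint, July 2021.

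\end{thebibliography}

\end{document}
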